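\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Sn}{\mathbb{S}^{2n+1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cay}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\allowdisplaybreaks[4]

\begin{document}
\title[Sharp reversed HLS inequality on $\mathbb{H}^n$ and $\mathbb{S}^{2n+1}$]{Sharp reversed Hardy-Littlewood-Sobolev inequality on Heisenberg group $\mathbb{H}^n$ and CR sphere $\mathbb{S}^{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
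We compute the sharp constant and classify the extremal functions of the conformally invariant reversed Hardy-Littlewood-Sobolev (HLS) inequality on the Heisenberg group $\mathbb{H}^n$ and the CR sphere $\mathbb{S}^{2n+1}$, for every $n\geq1$ and every order $\alpha>Q=2n+2$. For $\alpha\geq Q+2$ we classify all positive solutions of the Euler-Lagrange system, by \textit{optimal transport of level sets}. For $Q<\alpha<Q+2$ we combine the \textit{second variation} with a pointwise decomposition of the kernel. We also prove that the sharp constant is attained for all non-conformal exponents.
\end{abstract}
\maketitle

\section{Introduction}

The Heisenberg group plays the same role in CR geometry as Euclidean space does in conformal geometry, and its sharp inequalities govern variational problems on CR manifolds. Sharp constants are known for the Sobolev inequality \cite{JL1988}, the Beckner-Onofri inequality \cite{BFM2013} and the conformal Hardy-Littlewood-Sobolev (HLS) inequality \cite{FL2012}. The purpose of this paper is to add the \textit{reversed HLS inequality} to this list.

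\subsection{HLS and reversed HLS inequalities on $\mathbb{R}^n$}
For $0<\alpha<n$ and $p=\frac{2n}{n+\alpha}$, the HLS inequality bounds
\[
\int_{\R^n}\int_{\R^n}f(x)|x-y|^{\alpha-n}g(y)\,dxdy
\]
from above by a multiple of $\|f\|_p\|g\|_p$. Lieb \cite{Lieb1983} showed that the extremal functions are the multiples, translates and dilates of $(1+|x|^2)^{-(n+\alpha)/2}$. When $\alpha>n$ and $f,g\geq0$, the inequality is reversed and the extremal functions keep the same form. This is due to Dou and Zhu \cite{DZ2015}, see also Beckner \cite{B2015} and Ng\^o and Nguyen \cite{NN2017}. The associated integral equations were studied by Chen, Li and Ou \cite{CLO2006} and by Li \cite{Li2004}. These works depend on rearrangements, moving planes or moving spheres.

\subsection{HLS inequality on the Heisenberg group}
Let $n\geq1$. We realize $\Hn$ as $\mathbb{C}^n\times\R$ with Lebesgue measure $du$ and the product
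\[
(z,t)(z',t')=\bigl(z+z',\,t+t'+2\im(z\cdot\overline{z'})\bigr).
\]
For $u=(z,t)$ and $r>0$, put $|u|=(|z|^4+t^2)^{1/4}$ and $\delta_r(u)=(rz,r^2t)$. Let $Q=2n+2$. For any $\alpha>0$, set $p_\alpha=\frac{2Q}{Q+\alpha}$ and
\begin{gather*}
D_{n,\alpha}=\Bigl(\frac{\pi^{n+1}}{2^{n-1}n!}\Bigr)^{(Q-\alpha)/Q}\frac{n!\,\Gamma(\alpha/2)}{\Gamma^2((Q+\alpha)/4)},\\
H(z,t)=\bigl((1+|z|^2)^2+t^2\bigr)^{-(Q+\alpha)/4}.
\end{gather*}
The HLS inequality on $\Hn$ goes back to Folland and Stein \cite{FS1974}. Its sharp form was found by Frank and Lieb.

\begin{thm}[\cite{FL2012}]\label{thm FL}
For $0<\alpha<Q$,
\[
\Bigl|\int_{\Hn}\int_{\Hn}\overline{F(u)}\,|v^{-1}u|^{\alpha-Q}G(v)\,dudv\Bigr|\leq D_{n,\alpha}\|F\|_{L^{p_\alpha}(\Hn)}\|G\|_{L^{p_\alpha}(\Hn)}.
\]
Nonzero $F,G$ give equality exactly when both are multiples of one function $H(\delta_r(u_0^{-1}u))$, with $r>0$ and $u_0\in\Hn$.
\end{thm}

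Hang and Wang \cite{HW} later simplified the proof. The case $\alpha=2$ is due to Jerison and Lee \cite{JL1988}. For recent work on all positive solutions of the Euler-Lagrange equations with $\alpha<Q$, see \cite{PV,JLi2026} and the references therein.

\subsection{Reversed HLS inequalities on the Heisenberg group}
Now let $\alpha>Q$. Reversed HLS inequalities with non-sharp constants hold on all homogeneous groups \cite{KRS}. The work closest to ours is that of Han and Zhang \cite{HZ}. In the conformal case they gave upper and lower bounds for the sharp constant on $\Hn$ and proved that it is attained. To our knowledge, its value and the extremal functions have remained unknown. Our main result determines both in the whole range.

\begin{theorem}[Sharp reversed HLS inequality on $\Hn$]\label{thm main}
Let $n\geq1$ and $\alpha>Q$. For all nonnegative $F,G\in L^{p_\alpha}(\Hn)$,
\begin{equation}\label{sharp H}
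\int_{\Hn}\int_{\Hn}F(u)|v^{-1}u|^{\alpha-Q}G(v)\,dudv\geq D_{n,\alpha}\|F\|_{L^{p_\alpha}(\Hn)}\|G\|_{L^{p_\alpha}(\Hn)}.
\end{equation}
For nonzero $F,G$, equality holds if and only if
\[
F(u)=c_1H(\delta_r(u_0^{-1}u)),\qquad G(u)=c_2H(\delta_r(u_0^{-1}u))
\]
for some $c_1,c_2,r>0$ and $u_0\in\Hn$.
\end{theorem}

Let $\Sn\subset\mathbb{C}^{n+1}$ be the unit sphere with its Euclidean volume element $d\xi$. The Cayley transformation identifies Theorem \ref{thm main} with the case $p=q=p_\alpha$ of the next theorem. The remaining cases include the subcritical problems of \cite[Section 3]{HZ}.

\begin{theorem}[Sharp reversed HLS inequalities on $\Sn$]\label{thm sphere}
Let $\alpha>Q$ and $0<p,q\leq p_\alpha$. For all nonnegative $f\in L^p(\Sn)$ and $g\in L^q(\Sn)$,
\begin{multline}\label{sharp S}
\int_{\Sn}\int_{\Sn}f(\xi)|1-\xi\cdot\bar\eta|^{\frac{\alpha-Q}2}g(\eta)\,d\xi d\eta\\
\geq\Bigl(\frac{2\pi^{n+1}}{n!}\Bigr)^{2-\frac1p-\frac1q}\frac{n!\,\Gamma(\alpha/2)}{\Gamma^2((Q+\alpha)/4)}\|f\|_{L^p(\Sn)}\|g\|_{L^q(\Sn)}.
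\end{multline}
Suppose that $f,g$ are nonzero. If $p=q=p_\alpha$, equality holds if and only if both are multiples of $|1-\xi\cdot\bar\zeta|^{-(Q+\alpha)/2}$ for one $\zeta\in\mathbb{C}^{n+1}$ with $|\zeta|<1$. Otherwise, equality holds if and only if both are constant.
\end{theorem}

Thus the upper bound obtained in \cite{HZ} from constant functions is the true value. (The factor printed there as $\Gamma^2((Q+\alpha)/2)$ should read $\Gamma^2((Q+\alpha)/4)$, see Lemma \ref{lem Z}.)

When $\alpha\geq Q+2$, the classification does not need minimality. For $\lambda>0$ write
\[
I_\lambda F(u)=\int_{\Hn}|v^{-1}u|^\lambda F(v)\,dv.
\]

\begin{theorem}[Classification of solutions]\label{thm Liouville}
Let $\alpha\geq Q+2$. Measurable functions $F,G:\Hn\to(0,\infty)$ satisfy
\begin{equation}\label{system}
F^{p_\alpha-1}=I_{\alpha-Q}G,\qquad G^{p_\alpha-1}=I_{\alpha-Q}F
\end{equation}
if and only if $F=G=c_0r^{(Q+\alpha)/2}H(\delta_r(u_0^{-1}u))$ for some $r>0$ and $u_0\in\Hn$. Here $c_0>0$ is a constant determined by $n$ and $\alpha$.
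\end{theorem}

Along the way we extend the attainability theorem of \cite{HZ} to all admissible exponents.

\begin{theorem}[Attainability and symmetry]\label{thm general}
Let $\lambda>0$ and $0<p,q<1$ with $\frac1p+\frac1q=2+\frac\lambda Q$. The infimum $N$ of
\[
\mathcal{E}(F,G)=\frac{\int_{\Hn}F\,I_\lambda G\,du}{\|F\|_{L^p(\Hn)}\|G\|_{L^q(\Hn)}}
\]
over nonzero nonnegative $F\in L^p(\Hn)$, $G\in L^q(\Hn)$ is positive and attained. If $\lambda\geq2$, then after a common left translation the two functions of any minimizer pair depend only on $|z|$ and $|t|$, and are nonincreasing in each.
\end{theorem}

\begin{remark}
For $Q<\alpha<Q+2$ we classify the minimizers, but not all solutions of \eqref{system}. We do not compute $N$ when $p\neq q$.
\end{remark}

Let us describe the proofs. The kernel is no longer positive definite, so the reduction to $F=G$ made in \cite{FL2012} is not available, and we work with two functions throughout.

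For $\alpha\geq Q+2$, the key observation is that $|v^{-1}u|^{\alpha-Q}$ is \textit{jointly convex} in $(\im z,t,\im z',t')$ when $\re z$ and $\re z'$ are fixed. These are exactly the variables reversed by the automorphism $(z,t)\mapsto(\bar z,-t)$. We transport each $(n+1)$-dimensional slice of each level set of a solution to its reflection, using the displacement interpolation of McCann \cite{McCann}, and show that nothing moves. This is in the spirit of the shadow systems of Campi and Gronchi \cite{CG} and of the continuous Steiner symmetrization used by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}. In both of those works the slices are one-dimensional.

For $Q<\alpha<Q+2$ the convexity fails. As in \cite{BFM2013,FL2012}, following an idea of Hersch \cite{Hersch}, we fix a center of mass and test the second variation with the coordinate functions. This produces a new kernel. Instead of expanding it in spherical harmonics, we split it into a linear term and three nonnegative kernels, which are estimated separately.

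Section \ref{sec exist} proves the existence of minimizers, and Section \ref{sec sym} proves their symmetry. Theorem \ref{thm Liouville} is proved in Section \ref{sec system}, and Theorems \ref{thm main} and \ref{thm sphere} in Section \ref{sec sharp}.

Functions that agree almost everywhere are identified. The letter $C$ stands for a positive constant that may change at each occurrence, and $A\asymp B$ means $C^{-1}B\leq A\leq CB$.

\section{Extremal functions of reversed HLS inequalities on $\mathbb{H}^n$}\label{sec exist}

Fix $\lambda>0$, and write $I=I_\lambda$ and $W(u,v)=|v^{-1}u|^\lambda=W(v,u)$. We recall the reversed H\"older inequality. If $0<p<1$, $p'=\frac p{p-1}$, $F\geq0$, $U>0$ and $\int U^{p'}<\infty$, then
\begin{equation}\label{Holder}
\int FU\geq\Bigl(\int F^p\Bigr)^{1/p}\Bigl(\int U^{p'}\Bigr)^{1/p'}.
\end{equation}
For $F\in L^p$, equality holds exactly when $F$ is a multiple of $U^{1/(p-1)}$.

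\begin{lemma}\label{lem potential}
Let $F\geq0$ be nonzero, and suppose that $IF$ is finite at two distinct points. Then $(1+|u|^\lambda)F\in L^1(\Hn)$, and $IF$ is positive, continuous and attains its minimum at some point $u_0$. With constants depending only on $n$ and $\lambda$,
\begin{equation}\label{two sided}
IF(u)\asymp IF(u_0)+\|F\|_{L^1}|u_0^{-1}u|^\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Integrating the quasi-triangle inequality for $W$ against $F$ gives
\begin{gather*}
\|F\|_{L^1}W(u,u')\leq C\bigl(IF(u)+IF(u')\bigr),\\
IF(u)\leq C\bigl(IF(u')+\|F\|_{L^1}W(u,u')\bigr).
\end{gather*}
The first inequality shows that $F\in L^1$ and that $IF(u)\to\infty$ as $|u|\to\infty$. The second shows that $IF(0)=\int|v|^\lambda F\,dv<\infty$. Continuity follows by dominated convergence, and the choice $u'=u_0$ gives \eqref{two sided}.
\end{proof}

\begin{proposition}\label{pro exist}
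Let $\lambda,p,q$ and $N$ be as in Theorem \ref{thm general}.

(1) $N$ is attained, and in particular $N>0$.

(2) Every minimizer pair with $\|F\|_{L^p}=\|G\|_{L^q}=1$ satisfies
\begin{equation}\label{EL}
NF^{p-1}=IG,\qquad NG^{q-1}=IF,\qquad IF\asymp IG\asymp1+|u|^\lambda.
\end{equation}
\end{proposition}

\begin{proof}
Put $\Lambda(u)=1+|u|^\lambda$. The positive numbers $\frac1p-1$ and $\frac1q-1$ have sum $\frac\lambda Q$, so $\lambda|p'|>Q$ and $\lambda|q'|>Q$. Hence
\begin{equation}\label{integrable}
\Lambda^{p'},\ \Lambda^{q'}\in L^1(\Hn).
\end{equation}

(1) Take a minimizing sequence $(F_j,G_j)$ with $\mathcal{E}(F_j,G_j)<\infty$. Lemma \ref{lem potential} applies to $F_j$. Since $\mathcal{E}$ is invariant under left translations, dilations and multiplication by positive constants, we may assume that
\[
\min IF_j=IF_j(0)=\|F_j\|_{L^1}=1.
\]
Then $\int\Lambda F_j\,du=2$ and $IF_j\asymp\Lambda$ uniformly in $j$. The continuous function $W(u,v)/\Lambda(v)$ tends to $1$ as $|v|\to\infty$, locally uniformly in $u$. So $\{IF_j\}$ is equicontinuous on compact sets, and we may assume that it converges pointwise.

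Set $\tilde G_j=(IF_j)^{1/(q-1)}$ and $\tilde F_j=(I\tilde G_j)^{1/(p-1)}$. The functions $\tilde G_j\asymp\Lambda^{1/(q-1)}$ converge pointwise to some $G$. By \eqref{integrable} and dominated convergence, $I\tilde G_j\to IG$ pointwise. By Lemma \ref{lem potential}, $I\tilde G_j\asymp I(\Lambda^{1/(q-1)})\asymp\Lambda$. Thus the functions $\tilde F_j\asymp\Lambda^{1/(p-1)}$ converge pointwise to some $F$. All these bounds are uniform in $j$. Two applications of \eqref{Holder} give
\[
\mathcal{E}(\tilde F_j,\tilde G_j)\leq\mathcal{E}(F_j,\tilde G_j)\leq\mathcal{E}(F_j,G_j).
\]
By \eqref{integrable} and dominated convergence, the left side tends to $\mathcal{E}(F,G)$. So $(F,G)$ is a minimizer.

(2) Lemma \ref{lem potential} applies to $F$ and $G$, and gives $IF\asymp IG\asymp\Lambda$. Minimality in $F$ forces equality in \eqref{Holder} with $U=IG$. Hence $IG$ is a multiple of $F^{p-1}$, and integration against $F$ shows that the factor is $N$. The second equation is obtained in the same way.
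\end{proof}

\section{Symmetry of solutions on $\mathbb{H}^n$}\label{sec sym}

We need two facts about optimal transport in $\R^d$ with the quadratic cost.

\begin{itemize}
\item[(T1)] If two probability measures depend measurably on a parameter, then an optimal plan between them can be chosen measurably in that parameter \cite[Corollary 5.22]{Villani}.
\item[(T2)] Let $\Pi$ be the optimal plan between two bounded, compactly supported densities $\rho_0,\rho_1$ of equal mass. For $0\leq\tau\leq1$, the image of $\Pi$ under $(a,b)\mapsto(1-\tau)a+\tau b$ has a density $\rho_\tau$, and $\int\rho_\tau^k$ is convex in $\tau$ for each $k>1$ \cite[Proposition 1.3 and Theorem 2.2]{McCann}. Letting $k\to\infty$, we see that $\rho_0,\rho_1\leq1$ implies $\rho_\tau\leq1$.
\end{itemize}

\begin{proposition}\label{pro sym}
Let $\lambda\geq2$, $0<p,q<1$ and $c>0$. Suppose that measurable functions $F,G:\Hn\to(0,\infty)$ satisfy
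\begin{equation}\label{general system}
cF^{p-1}=I_\lambda G,\qquad cG^{q-1}=I_\lambda F.
\end{equation}
Then there is $u_*\in\Hn$ such that $F(u_*u)$ and $G(u_*u)$ depend only on $|z|$ and $|t|$, and are nonincreasing in each.
\end{proposition}

\begin{proof}
By Lemma \ref{lem potential} and \eqref{general system}, $F$ and $G$ are continuous, tend to zero at infinity, and are integrable against $1+|u|^\lambda$. As $\lambda\geq2$, the measure $F\,du$ has a barycenter $u_*$ in $\R^{2n+1}$. Left translations are affine maps which preserve the measure and the system. So we may assume that
\begin{equation}\label{barycenter}
\int_{\Hn}zF\,du=0,\qquad\int_{\Hn}tF\,du=0.
\end{equation}

Write $u=(x+iy,t)$ and $v=(x'+iy',t')$. Then $W(u,v)=(A^2+B^2)^{\lambda/4}$, where
\begin{equation}\label{AB}
A=|x-x'|^2+|y-y'|^2,\qquad B=t-t'+2(y\cdot x'-x\cdot y').
\end{equation}
Let $P_x=\{(x+iy,t):(y,t)\in\R^{n+1}\}$. On $P_x\times P_{x'}$, the function $A$ is nonnegative and convex, and $B$ is affine. Hence $(A^2+B^2)^{1/2}$ is convex there, and so is $W$ because $\lambda\geq2$. The map $\sigma(z,t)=(\bar z,-t)$ acts on each $P_x$ by $(y,t)\mapsto(-y,-t)$, and $W(\sigma u,\sigma v)=W(u,v)$.

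\textbf{Step 1.} We construct the transport.

For $x\in\R^n$ and $h>0$, let $E_{x,h}=\{u\in P_x:F(u)>h\}$. This is a bounded open subset of $P_x\cong\R^{n+1}$. Let $\Pi_{x,h}$ be the optimal plan between the Lebesgue measures on $E_{x,h}$ and on $\sigma(E_{x,h})$, with $\Pi_{x,h}=0$ if the set is empty. By (T1), we can define a finite measure
\[
\Pi=\int_{\R^n}\int_0^\infty\Pi_{x,h}\,dhdx
\]
on pairs $(u_0,u_1)$ lying in a common $P_x$. Its marginals are $F\,du$ and $(F\circ\sigma)\,du$. Write $u_\tau=(1-\tau)u_0+\tau u_1=(x+iy_\tau,t_\tau)$.

By (T2), the image of $\Pi_{x,h}$ under $u_\tau$ has a compactly supported density $0\leq\rho_\tau\leq1$ on $P_x$, of mass $|E_{x,h}|$. By \eqref{general system}, $E_{x,h}=\{u\in P_x:IG(u)<ch^{p-1}\}$. Therefore
\[
(IG-ch^{p-1})(\rho_\tau-\chi_{E_{x,h}})\geq0\quad\text{on }P_x.
\]
Integrating over $P_x$, and then in $h$ and $x$, we get
\begin{equation}\label{bathtub}
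\int IG(u_\tau)\,d\Pi\geq\int IG(u_0)\,d\Pi,\qquad0\leq\tau\leq1.
\end{equation}
The same construction for $G$ gives a measure $\Pi'$ on pairs $(v_0,v_1)$. With $v_\tau=(x'+iy'_\tau,t'_\tau)$, it satisfies
\begin{equation}\label{bathtub2}
\int IF(v_\tau)\,d\Pi'\geq\int IF(v_0)\,d\Pi',\qquad0\leq\tau\leq1.
\end{equation}

\textbf{Step 2.} We show that $\tau\mapsto W(u_\tau,v_\tau)$ is affine on $[0,1]$ almost everywhere with respect to $\Pi\otimes\Pi'$.

All integrals in this step are taken against $\Pi\otimes\Pi'$. Let $\Phi(\tau,\tau')=W(u_\tau,v_{\tau'})$. This function is convex in $(\tau,\tau')$. It is smooth when $x\neq x'$, which holds almost everywhere. Its values at the four corners of $[0,1]^2$ are integrable, by the moment bounds on $F$ and $G$.

The quotients $(\Phi(\tau,0)-\Phi(0,0))/\tau$ have nonnegative integrals by \eqref{bathtub}. They are bounded above by $\Phi(1,0)-\Phi(0,0)$, and they decrease to $\partial_1\Phi(0,0)$ as $\tau\downarrow0$. By monotone convergence, $\partial_1\Phi(0,0)$ is integrable with nonnegative integral. By \eqref{bathtub2}, the same holds for $\partial_2\Phi(0,0)$. On the other hand, $\int\Phi(1,1)=\int\Phi(0,0)$, because $\sigma$ preserves $W$ and $du$. Thus
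\[
\int\bigl[\Phi(1,1)-\Phi(0,0)-\partial_1\Phi(0,0)-\partial_2\Phi(0,0)\bigr]\leq0.
\]
The integrand is nonnegative by convexity, so it vanishes almost everywhere. This means that the convex function $\Phi(\tau,\tau)$ agrees at $\tau=1$ with its tangent line at $\tau=0$. It is therefore affine on $[0,1]$.

\textbf{Step 3.} We show that $F\circ\sigma=F$ and $G\circ\sigma=G$.

Take $(u_0,u_1,v_0,v_1)$ as in Step 2 with $x\neq x'$, and let $A(\tau),B(\tau)$ be the values of \eqref{AB} at $(u_\tau,v_\tau)$. The function $(A^2+B^2)^{1/2}=\Phi(\tau,\tau)^{2/\lambda}$ is both convex and concave on $[0,1]$, hence affine. So the polynomial $A^2+B^2$ has degree at most two. Its coefficient of $\tau^4$ is $|(y_1-y_0)-(y_1'-y_0')|^4$. Consequently $y_1-y_0=y'_1-y'_0$, and $A$ is a positive constant. Since $b\mapsto(A^2+b^2)^{1/2}$ is strictly convex, $B$ is constant too.

The identity $y_1-y_0=y'_1-y'_0$ holds almost everywhere for a product measure, so both sides equal one constant vector. This vector is zero, because $\int(y_1-y_0)\,d\Pi=-2\int yF\,du=0$ by \eqref{barycenter}. The constancy of $B$ now reads $t_1-t_0=t'_1-t'_0$, and the same reasoning shows that both sides vanish. Hence $u_1=u_0$ and $v_1=v_0$ almost everywhere, which proves the claim.

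\textbf{Step 4.} We deduce the cylindrical symmetry.

For $R\in U(n)$, the pair $F(Rz,t)$, $G(Rz,t)$ again satisfies \eqref{general system} and \eqref{barycenter}. By Step 3,
\[
F(R\bar z,-t)=F(Rz,t)\qquad\text{for all }R\in U(n).
\]
Every vector in $\mathbb{C}^n$ has the form $Rz$ with $z$ real. So $F$ is even in $t$, and $F(R\bar z,t)=F(Rz,t)$. For a diagonal unitary matrix $D$, it follows that
\[
F(RD^2z,t)=F(RD\,\overline{Dz},t)=F(R\bar z,t)=F(Rz,t).
\]
Every unitary matrix has the form $RD^2R^{-1}$, so $F$ depends only on $|z|$ and $|t|$. The same argument applies to $G$. Finally, $IF$ and $IG$ are convex on $P_0$, and are even in $y$ and in $t$. They are thus nondecreasing in $|y|$ and $|t|$, and \eqref{general system} gives the monotonicity of $F$ and $G$.
\end{proof}

Theorem \ref{thm general} follows from Propositions \ref{pro exist} and \ref{pro sym}.

\section{The conformal integral system on $\mathbb{S}^{2n+1}$}\label{sec system}

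From now on $\lambda=\alpha-Q>0$. Unless stated otherwise, we use the notation
\begin{equation}\label{notation}
m=n+1,\quad s=\frac\lambda4,\quad p=p_\alpha=\frac m{m+s},\quad\kappa=1-p,\quad\beta=\frac sm=\frac\kappa p.
\end{equation}
Let $\mu$ be the rotation invariant probability measure on $\Sn$, and let $\|\cdot\|_r$ refer to $\mu$. Put
\[
K(\xi,\eta)=|1-\xi\cdot\bar\eta|^{2s},\qquad Kg(\xi)=\int K(\xi,\eta)g(\eta)\,d\mu(\eta).
\]

We identify $(z,t)\in\Hn$ with the boundary point $(z,|z|^2-it)$ of the domain $\mathcal{U}=\{(z,\omega)\in\mathbb{C}^n\times\mathbb{C}:\re\omega>|z|^2\}$. Left translation by $(z_0,t_0)$ and rotation by $R\in U(n)$ extend to the holomorphic automorphisms
\[
(z,\omega)\mapsto(z+z_0,\,\omega+2z\cdot\overline{z_0}+|z_0|^2-it_0),\qquad(z,\omega)\mapsto(Rz,\omega)
\]
of $\mathcal{U}$. The Cayley transformation $\Cay(z,\omega)=\bigl(\frac{2z}{1+\omega},\frac{1-\omega}{1+\omega}\bigr)$ maps $\mathcal{U}$ onto the unit ball $\mathbb{B}\subset\mathbb{C}^m$. It maps $\Hn$ onto $\Sn$ minus a point, with Jacobian $J_\Cay=2^{2n+1}|1+\omega|^{-2m}$, and
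\begin{equation}\label{Cayley}
1-\Cay(z,\omega)\cdot\overline{\Cay(z',\omega')}=\frac{2(\omega+\overline{\omega'}-2z\cdot\overline{z'})}{(1+\omega)(1+\overline{\omega'})}.
\end{equation}
For boundary points $u,v$, the numerator has modulus $2|v^{-1}u|^2$. Let $F=J_\Cay^{1/p}\,f\circ\Cay$ and $G=J_\Cay^{1/p}\,g\circ\Cay$. Then $\int F^pdu=\int f^pd\xi$, $\int G^pdu=\int g^pd\xi$, and
\begin{equation}\label{transfer}
\int_{\Hn}F\,I_\lambda G\,du=2^{n\lambda/Q}\int_{\Sn}\int_{\Sn}f(\xi)K(\xi,\eta)g(\eta)\,d\xi d\eta.
\end{equation}
The system \eqref{system} becomes
\begin{equation}\label{system S}
cf^{p-1}=Kg,\qquad cg^{p-1}=Kf
\end{equation}
with $c=c(n,\alpha)>0$. Note that $J_\Cay^{1/p}$ is a multiple of $H\asymp(1+|u|^\lambda)^{1/(p-1)}$. So, by Lemma \ref{lem potential}, solutions of \eqref{system} and minimizer pairs correspond to functions $f,g\asymp1$.

Let $\gamma\in\Aut(\mathbb{B})$ and $\zeta=\gamma^{-1}(0)$. The Jacobian of $\gamma$ on $\Sn$ satisfies (see \cite[Sections 2.2 and 3.3]{Rudin})
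\begin{equation}\label{Jacobian}
J_\gamma(\xi)=\Bigl(\frac{1-|\zeta|^2}{|1-\xi\cdot\bar\zeta|^2}\Bigr)^m,\qquad K(\gamma\xi,\gamma\eta)=J_\gamma(\xi)^\beta J_\gamma(\eta)^\beta K(\xi,\eta).
\end{equation}
Put $f_\gamma=J_\gamma^{1/p}f\circ\gamma$. The group action $(f,g)\mapsto(f_\gamma,g_\gamma)$ preserves $\|f\|_p$, $\|g\|_p$, $\int fKg\,d\mu$ and \eqref{system S}. Every $\zeta\in\mathbb{B}$ can be written as $\Cay(z_0,|z_0|^2+r^{-2}-it_0)$ with $u_0=(z_0,t_0)\in\Hn$ and $r>0$. Then \eqref{Cayley} gives
\begin{equation}\label{bubble}
J_\Cay(u)J_\gamma(\Cay u)=r^QJ_\Cay(\delta_r(u_0^{-1}u)).
\end{equation}

\begin{lemma}\label{lem center}
Let $f\asymp1$, and for $\zeta\in\mathbb{B}$ define
\[
\Theta_f(\zeta)=(1-|\zeta|^2)^{-s}\int|1-\xi\cdot\bar\zeta|^{2s}f(\xi)\,d\mu(\xi).
\]

(1) $\|f_\gamma\|_1=\Theta_f(\gamma(0))$ for all $\gamma\in\Aut(\mathbb{B})$.

(2) The minimum $M(f)=\min_\gamma\|f_\gamma\|_1$ exists. If $\|f\|_1=M(f)$, then $\int\xi f\,d\mu=0$.

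(3) If $s\geq\frac12$, $\int\xi f\,d\mu=0$ and $f_\gamma=f$, then $\gamma(0)=0$.
\end{lemma}

\begin{proof}
A change of variables gives $\|f_\gamma\|_1=\int J_{\gamma^{-1}}^{-\beta}f\,d\mu$, and (1) follows from \eqref{Jacobian}.

The function $\Theta_f$ is smooth and tends to infinity as $|\zeta|\to1$. Since $\Aut(\mathbb{B})$ acts transitively on $\mathbb{B}$, the minimum exists. If it is attained at $\zeta=0$, the expansion
\[
\Theta_f(\zeta)=\|f\|_1-2s\re\int\xi\cdot\bar\zeta\,f\,d\mu+O(|\zeta|^2)
\]
gives $\int\xi f\,d\mu=0$. This proves (2).

In (3), Jensen's inequality gives $\Theta_f(\zeta)\geq(1-|\zeta|^2)^{-s}\|f\|_1$, whereas $\Theta_f(\gamma(0))=\|f\|_1$ by (1).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm Liouville}}]
Here $s\geq\frac12$. Let $(F,G)$ solve \eqref{system}, and let $(f,g)$ be the corresponding solution of \eqref{system S}. Assume first that $\int\xi f\,d\mu=0$.

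By Proposition \ref{pro sym}, there is $u_*=(z_*,t_*)$ such that $F$ and $G$ are invariant under the measure preserving maps $T_R(u)=u_*R(u_*^{-1}u)$, $R\in U(n)$. Thus $\gamma=\Cay T_R\Cay^{-1}\in\Aut(\mathbb{B})$ satisfies $f_\gamma=f$. By Lemma \ref{lem center}(3), $T_R$ fixes $\Cay^{-1}(0)=(0,1)\in\mathcal{U}$. The $z$-component of $T_R(0,1)$ is $z_*-Rz_*$, and the choice $R=-\mathrm{Id}$ gives $z_*=0$. So $u_*$ is central and $T_R=R$. In other words, $f$ and $g$ are invariant under the matrices $\mathrm{diag}(R,1)\in U(m)$.

For any $S\in U(m)$, this argument also applies to $(f\circ S,g\circ S)$. Hence $f$ and $g$ are invariant under all conjugates of the matrices $\mathrm{diag}(R,1)$. These generate $U(m)$ by the spectral theorem, so $f$ and $g$ are constant. For constants, \eqref{system S} reads $cf^p=cg^p=(K1)fg$, where $K1$ is a positive constant. This has exactly one positive solution, and it has $f=g$.

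By Lemma \ref{lem center}(2), any solution can be moved by $\Aut(\mathbb{B})$ to one with $\int\xi f\,d\mu=0$. So the solutions are precisely $f=g=c'J_\gamma^{1/p}$ with $\gamma\in\Aut(\mathbb{B})$ and $c'=c'(n,\alpha)$. The theorem follows from \eqref{bubble}.
\end{proof}

\section{Sharp reversed HLS inequalities on $\mathbb{S}^{2n+1}$}\label{sec sharp}

We keep the notation \eqref{notation} and write $w=\xi\cdot\bar\eta=w_1+iw_2$. For a kernel $k$, put
\[
[k]_{f,g}=\iint f(\xi)k(\xi,\eta)g(\eta)\,d\mu(\xi)d\mu(\eta).
\]
If $k$ is a function of $w$, its integral in either variable is a constant, which we call the mean of $k$.

\begin{lemma}\label{lem Z}
The mean of $K$ is
\[
Z=\frac{\Gamma(m)\Gamma(m+2s)}{\Gamma^2(m+s)}=\frac{n!\,\Gamma(\alpha/2)}{\Gamma^2((Q+\alpha)/4)},
\]
and the mean of $w_1K$ is $-\kappa Z$.
\end{lemma}

\begin{proof}
The series $(1-w)^s=\sum_j\frac{(-s)_j}{j!}w^j$ converges absolutely for $|w|\leq1$, and the mean of $w^j\bar w^k$ is $\delta_{jk}\,j!/(m)_j$ \cite[Section 1.4]{Rudin}. So the means of $K$ and $wK$ are
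\[
{}_2F_1(-s,-s;m;1)\qquad\text{and}\qquad-\frac sm\,{}_2F_1(-s,1-s;m+1;1).
\]
By Gauss's formula ${}_2F_1(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}$, they equal $Z$ and $-\frac s{m+s}Z$.
\end{proof}

\begin{lemma}[Decomposition of the kernel]\label{lem kernel}
Let $0<s<\frac12$ and $\theta=1-2s$. Then
\begin{equation}\label{mean bound}
Z(1+\theta\kappa)\leq1+\beta.
\end{equation}
Moreover,
\begin{equation}\label{decomposition}
(1-\theta w_1)K=1-w_1+\frac\beta4\,(2mw_2^2)+k,
\end{equation}
where $k$ is a nonnegative function of $w$ with mean
\[
\varepsilon=Z(1+\theta\kappa)-1-\frac\beta4\leq\frac{3\beta}4.
\]
\end{lemma}

\begin{proof}
The product formula for $\Gamma$ gives $Z=\prod_{j\geq m}\frac{(j+s)^2}{j(j+2s)}$. Separating the factor $j=m$, we get
\[
\frac{Z(1+\theta\kappa)}{1+\beta}=\Bigl(1-\frac{2s^2}{m+2s}\Bigr)\prod_{j>m}\Bigl(1+\frac{s^2}{j(j+2s)}\Bigr)\leq\exp\Bigl(-\frac{2s^2}{m+2s}+\frac{s^2}m\Bigr)\leq1.
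\]
This is \eqref{mean bound}.

For $w\neq1$, put $\tau=1-w_1>0$ and $\rho=|1-w|$. Since $|w|\leq1$, we have $\rho^2\leq2\tau$. By concavity, $1-\theta w_1=1-\theta+\theta\tau\geq\tau^\theta$. Using $r^s\geq1+s\log r\geq1+s(1-1/r)$ with $r=\rho^2/\tau^2$, we find
\[
(1-\theta w_1)K\geq\tau\Bigl(\frac{\rho^2}{\tau^2}\Bigr)^s\geq\tau+s\tau\frac{w_2^2}{\rho^2}\geq1-w_1+\frac s2w_2^2.
\]
Since $\frac s2=\frac\beta4\cdot2m$, the function $k$ defined by \eqref{decomposition} is nonnegative. Its mean is given by Lemma \ref{lem Z}, because $w_1$ has mean $0$ and $2mw_2^2$ has mean $1$.
\end{proof}

The next lemma will control $k$. It is a reverse hypercontractive inequality, and its proof by comparison of second derivatives follows the method of Mossel, Oleszkiewicz and Sen \cite[Section 7]{MOS}.

\begin{lemma}\label{lem Markov}
Let $f,g\asymp1$ be functions on a probability space with expectation $\mathbb{E}$. For $0<p<1$ and $\kappa=1-p$,
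\[
p\,\mathbb{E}f\,\mathbb{E}g+\kappa\,\mathbb{E}(fg)\geq(\mathbb{E}f^p)^{1/p}(\mathbb{E}g^p)^{1/p}.
\]
\end{lemma}

\begin{proof}
We may assume that $\mathbb{E}f=1$. The left side is then $\mathbb{E}[g(p+\kappa f)]$. By \eqref{Holder}, it suffices to prove
\begin{equation}\label{Markov goal}
\mathbb{E}\bigl[(p+\kappa f)^{-p/\kappa}\bigr]\leq(\mathbb{E}f^p)^{-1/\kappa}.
\end{equation}
For $r>0$, let $\Psi(r)=(p+\kappa r)^{-p/\kappa}+r^p/\kappa$. Since $p+\kappa r\geq r^\kappa$,
\[
\Psi''(r)=p(p+\kappa r)^{-(1+\kappa)/\kappa}-pr^{-1-\kappa}\leq0.
\]
Jensen's inequality gives $\mathbb{E}\Psi(f)\leq\Psi(1)=1+1/\kappa$. So the left side of \eqref{Markov goal} is at most $1+(1-\mathbb{E}f^p)/\kappa$. This is at most the right side, by the convexity of $r^{-1/\kappa}$.
\end{proof}

The kernel $2mw_2^2$ obeys a better bound. It is the quadratic case of an inequality of Lutwak and Zhang \cite{LZ}, and we include the short proof.

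\begin{lemma}\label{lem quadratic}
For $f,g\asymp1$ on $\Sn$, we have $[2mw_2^2]_{f,g}\geq\|f\|_{\frac m{m+1}}\|g\|_{\frac m{m+1}}$.
\end{lemma}

\begin{proof}
Identify $\mathbb{C}^m$ with $\R^{2m}$. Then $w_1=\langle\xi,\eta\rangle$ and $w_2=\langle\xi,O\eta\rangle$, where the orthogonal matrix $O$ is multiplication by $i$. The real matrix $\Sigma_f=\int\xi\xi^Tf\,d\mu$ is positive definite. The formula for the volume of an ellipsoid gives $\int\langle\xi,\Sigma_f^{-1}\xi\rangle^{-m}d\mu=(\det\Sigma_f)^{1/2}$. Hence, by \eqref{Holder},
\[
2m=\int\langle\xi,\Sigma_f^{-1}\xi\rangle f\,d\mu\geq\|f\|_{\frac m{m+1}}(\det\Sigma_f)^{-\frac1{2m}}.
\]
The same holds for $g$. By the arithmetic-geometric mean inequality,
\[
[2mw_2^2]_{f,g}=2m\operatorname{tr}(\Sigma_fO\Sigma_gO^T)\geq(2m)^2(\det\Sigma_f\det\Sigma_g)^{\frac1{2m}},
\]
and the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm main} and \ref{thm sphere}}]
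Let $N_0$ be the infimum of $[K]_{f,g}$ over nonnegative $f,g$ with $\|f\|_p=\|g\|_p=1$. Testing with $f=g=1$ gives $N_0\leq Z$. By Proposition \ref{pro exist} and \eqref{transfer}, $N_0$ is positive and attained, and every minimizer pair satisfies $f,g\asymp1$ and
\begin{equation}\label{EL S}
N_0f^{p-1}=Kg,\qquad N_0g^{p-1}=Kf.
\end{equation}
We claim that for every minimizer pair there is $\gamma\in\Aut(\mathbb{B})$ with $f_\gamma=g_\gamma=1$.

\textbf{Case 1:} $\alpha\geq Q+2$. A constant multiple of $(f,g)$ solves \eqref{system S}. The claim follows from Theorem \ref{thm Liouville}, \eqref{bubble} and the normalization.

\textbf{Case 2:} $Q<\alpha<Q+2$. Then $0<s<\frac12$ and $\theta=1-2s\in(0,1)$.

\textbf{Step 1.} We normalize the pair.

Exchanging $f$ and $g$ if necessary, assume that $M(f)\leq M(g)$. After applying one automorphism to both functions, assume that $\|f\|_1=M(f)$. Put $X=\|f\|_1$ and $Y=\|g\|_1$. By Jensen's inequality and Lemma \ref{lem center},
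\begin{equation}\label{normal}
1\leq X\leq Y,\qquad\int\xi f\,d\mu=0.
\end{equation}
Define $\Delta\geq0$ by $XY=1+\beta\Delta$. If $\Delta=0$, then $\|f\|_1=\|f\|_p$ and $\|g\|_1=\|g\|_p$, so that $f=g=1$. It therefore suffices to show that $\Delta=0$.

Let $a=\int\xi f^p\,d\mu$ and $b=\int\eta g^p\,d\mu$, regarded as vectors in $\R^{2m}$. Clearly $|b|\leq1$. The function $pf+\kappa-f^p$ is nonnegative, and its integral against $\xi$ is $-a$ by \eqref{normal}. Since $2(X-1)\leq XY-1$, we obtain
\begin{equation}\label{a bound}
|a|\leq\int(pf+\kappa-f^p)\,d\mu=p(X-1)\leq\frac{\kappa\Delta}2.
\end{equation}

\textbf{Step 2.} We bound $[(1-\theta w_1)K]_{f,g}$ from above.

By \eqref{EL S}, $d\nu=N_0^{-1}f(\xi)K(\xi,\eta)g(\eta)\,d\mu(\xi)d\mu(\eta)$ is a probability measure with marginals $f^pd\mu$ and $g^pd\mu$. Let $\varphi,\psi$ be bounded real functions with $\int\varphi f^pd\mu=\int\psi g^pd\mu=0$. For small $\tau$, the definition of $N_0$ gives
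\[
1+\tau^2\int\varphi(\xi)\psi(\eta)\,d\nu\geq\|(1+\tau\varphi)f\|_p\,\|(1+\tau\psi)g\|_p.
\]
Comparing the terms of order $\tau^2$, we get
\[
\int\varphi(\xi)\psi(\eta)\,d\nu\geq-\frac\kappa2\Bigl(\int\varphi^2f^pd\mu+\int\psi^2g^pd\mu\Bigr).
\]
Take $\varphi=\langle\xi-a,e\rangle$ and $\psi=\langle\eta-b,e\rangle$, and sum over $e$ in an orthonormal basis of $\R^{2m}$. This yields
\[
\int w_1\,d\nu-\langle a,b\rangle\geq-\frac\kappa2\bigl(2-|a|^2-|b|^2\bigr).
\]
Together with \eqref{a bound}, it implies
\[
-\int w_1\,d\nu\leq\kappa+|a||b|-\frac\kappa2|b|^2\leq\kappa+\kappa\,\ell(\Delta),\qquad\ell(\Delta):=\max_{0\leq r\leq1}\frac{\Delta r-r^2}2.
\]
Now $N_0\leq Z$, and $Z\kappa\leq(1+\beta)\kappa=\beta$ by \eqref{mean bound}. Therefore
\begin{equation}\label{upper}
[(1-\theta w_1)K]_{f,g}=N_0\Bigl(1-\theta\int w_1\,d\nu\Bigr)\leq Z(1+\theta\kappa)+\theta\beta\,\ell(\Delta).
\end{equation}

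\textbf{Step 3.} We bound the same quantity from below.

We treat the terms of \eqref{decomposition} in turn. First, $[1-w_1]_{f,g}=XY=1+\beta\Delta$ by \eqref{normal}.

Next, $\frac1p=(1-s)+s\frac{m+1}m$. So H\"older's inequality gives $1\leq X^{1-s}\|f\|_{m/(m+1)}^s$, and similarly for $g$. By Lemma \ref{lem quadratic}, convexity and $m\geq2$,
\[
[2mw_2^2]_{f,g}\geq(1+\beta\Delta)^{-\frac{1-s}s}\geq1-\frac{1-s}m\Delta\geq1-\frac\Delta2.
\]

Finally, if $\varepsilon>0$, then $\varepsilon^{-1}k\,d\mu(\xi)d\mu(\eta)$ is a probability measure with both marginals equal to $\mu$. Applying Lemma \ref{lem Markov} to $f(\xi)$ and $g(\eta)$ on this space, we get $pXY+\kappa\varepsilon^{-1}[k]_{f,g}\geq1$. That is, $[k]_{f,g}\geq\varepsilon(1-\Delta)$. Since also $[k]_{f,g}\geq0$, we have
\[
[k]_{f,g}\geq\varepsilon-\varepsilon\min\{\Delta,1\}\geq\varepsilon-\frac{3\beta}4\min\{\Delta,1\},
\]
and this holds trivially if $\varepsilon=0$.

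Adding these estimates and using the value of $\varepsilon$, we arrive at
\begin{equation}\label{lower}
[(1-\theta w_1)K]_{f,g}\geq Z(1+\theta\kappa)+\beta\Bigl(\frac78\Delta-\frac34\min\{\Delta,1\}\Bigr).
\end{equation}

\textbf{Step 4.} We compare the two bounds.

By \eqref{upper} and \eqref{lower},
\begin{equation}\label{final}
\frac78\Delta-\frac34\min\{\Delta,1\}\leq\theta\,\ell(\Delta).
\end{equation}
If $0<\Delta\leq1$, the left side is $\Delta/8$, while $\ell(\Delta)=\Delta^2/8\leq\Delta/8$. If $\Delta>1$, the left side is $\frac18+\frac78(\Delta-1)$, while $\ell(\Delta)\leq\frac18+\frac12(\Delta-1)$. As $\theta<1$, both cases contradict \eqref{final}. Hence $\Delta=0$, and the claim holds in Case 2 as well.

\medskip
Since a minimizer exists, the claim shows that $N_0=Z$ for every $\alpha>Q$. It also shows that the minimizer pairs are exactly $f=g=J_\gamma^{1/p}$, $\gamma\in\Aut(\mathbb{B})$. As $d\xi=\frac{2\pi^{n+1}}{n!}d\mu$ and $\frac{2m}p=\frac{Q+\alpha}2$, this proves Theorem \ref{thm sphere} when both exponents equal $p_\alpha$. By \eqref{transfer}, the sharp constant in \eqref{sharp H} is
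\[
2^{n\lambda/Q}\Bigl(\frac{2\pi^{n+1}}{n!}\Bigr)^{-\lambda/Q}Z=D_{n,\alpha},
\]
and \eqref{bubble} identifies the extremal functions. This proves Theorem \ref{thm main}.

It remains to consider general exponents $0<p,q\leq p_\alpha$ in Theorem \ref{thm sphere}. By truncation and monotone convergence, the critical inequality holds for all nonzero nonnegative measurable $f,g$. Jensen's inequality then gives
\[
[K]_{f,g}\geq Z\|f\|_{p_\alpha}\|g\|_{p_\alpha}\geq Z\|f\|_p\|g\|_q,
\]
which is \eqref{sharp S}. Constant functions give equality. Conversely, suppose that equality holds and, say, $p<p_\alpha$. Equality in the second inequality forces $f$ to be constant, and equality in the first forces $g$ to be a multiple of $f$.
\end{proof}

\end{document}
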